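# Field theory of measurement-induced phase transitions in $(d+1)$-dimensional stabilizer circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of monitored stabilizer circuits find a transition close to percolation, and cannot separate the two in $2+1$ and $3+1$ dimensions. We derive the field theory of this transition for qudits of any prime dimension $q$. It has a single cubic vertex, given by the GHZ state, and its upper critical spacetime dimension is six. In $6-\epsilon$ dimensions it has a stable conformal fixed point, whose bulk exponents we obtain to three loops and whose boundary exponents we obtain to one loop. Each prime defines its own universality class, and none of them is percolation. For qubits $\eta=-\epsilon/25+\dots$, against $-\epsilon/21+\dots$ for percolation. The difference decays as $q^{-3}$, which accounts for the observed proximity.

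## I. Introduction

Local measurements compete with unitary scrambling in a many-body system. As their rate grows, quantum trajectories pass from a volume-law phase that protects information to an area-law phase that purifies quickly [1–3]. Most quantitative knowledge of this measurement-induced phase transition (MIPT) comes from stabilizer circuits, which can be simulated at large sizes.

In $1+1$ dimensions their exponents are close to those of percolation, but distinct from them [4]. After conflicting early results in $2+1$ dimensions [5], Sierant, Schirò, Lewenstein and Turkeshi [6] simulated $d=1,2,3$. They found evidence of conformal invariance and, for $d=2,3$, exponents compatible with percolation in $D=d+1$ dimensions. They conjectured that the upper critical dimension is six. They also pointed out a dilemma: a relevant perturbation should drive the circuits away from percolation, and yet almost no change is seen.

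Existing analytical work does not give these exponents. Li, Vasseur, Fisher and Ludwig [7] built a replica model from the Clifford commutant [8]. They argued from its symmetry that the universality class depends on the prime $q$, and recovered percolation at infinite local dimension. Reference [9] found numerically a percolation transition in diagrammatically simplified circuits. Recent exact solutions [10,11] concern purification in globally scrambled circuits. For generic, non-stabilizer circuits, cubic Landau theories were proposed in Ref. [12]. Nahum and Wiese [13] showed that these flow to strong coupling below their critical dimensions, so they give no $\epsilon$ expansion for the physical transition.

This paper shows that the stabilizer problem does have such an expansion, and computes it. We follow Ref. [13] in deriving a Landau theory from a model with many degrees of freedom per site. We also use a known instance of Howe duality over finite fields [14], and the known renormalization of a general cubic theory [15,16]. The new steps are the identification of the stabilizer field theory and the exact evaluation of its symmetry factors.

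Section II summarizes the results. Section III defines the circuits, Sec. IV identifies the order parameter, and Sec. V derives the action. Section VI computes the bulk exponents, and Sec. VII treats ancilla probes and boundaries. Section VIII compares with simulations and Sec. IX concludes. The Appendices evaluate the symmetry factors.

## II. Overview of the results

*a. Field theory.* The transition is described by

$$
\mathcal S=\int d^Dx\left[\tfrac12(\partial\phi_i)^2+\tfrac12m^2\phi_i\phi_i+\frac{g}{3!}\Gamma_{ijk}\phi_i\phi_j\phi_k\right],\tag{1}
$$

with real $g$. The field lies in an irreducible representation of the finite orthogonal group $O^+(2n,\mathbb F_q)$, the tensor $\Gamma$ is the replicated three-qudit GHZ state, and $n\to0$.

*b. Critical exponents.* Define

$$
t=(q-1)(q^2-q+1),\qquad \alpha=\frac{t}{7t+4}.\tag{2}
$$

Table I gives the exponents to first order in $\epsilon=6-D$. Percolation corresponds to $\alpha=1/7$. Since $\alpha$ increases strictly with $q$ and stays below $1/7$, the classes differ from one another and from percolation.

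| Exponent | Prime $q$ | Qubits | Percolation |
|---|---|---|---|
| $1/\nu$ | $2-5\alpha\epsilon/3$ | $2-\epsilon/5$ | $2-5\epsilon/21$ |
| $\eta$ | $-\alpha\epsilon/3$ | $-\epsilon/25$ | $-\epsilon/21$ |
| $\eta_\parallel$ | $2-5\alpha\epsilon/3$ | $2-\epsilon/5$ | $2-5\epsilon/21$ |
| $\eta_\perp$ | $1-\alpha\epsilon$ | $1-3\epsilon/25$ | $1-\epsilon/7$ |
| $\beta$ | $1-(1-3\alpha)\epsilon/4$ | $1-4\epsilon/25$ | $1-\epsilon/7$ |
| $\beta_s$ | $3/2-(3-10\alpha)\epsilon/12$ | $3/2-3\epsilon/20$ | $3/2-11\epsilon/84$ |
| $z$ | $1$ | $1$ | $1$ |

*Table I. The exponents measured in Ref. [6], to order $\epsilon$. The value $z=1$ holds to all orders.*

Section VI gives the bulk exponents to three loops for every $q$. For qubits, with $\zeta_3=\zeta(3)$,

$$
\eta=-\frac{\epsilon}{25}-\frac{311}{15625}\epsilon^2+\left(\frac{13296\,\zeta_3}{390625}-\frac{1445129}{117187500}\right)\epsilon^3+O(\epsilon^4),\tag{3}
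$$

$$
\frac1\nu=2-\frac{\epsilon}{5}-\frac{247}{6250}\epsilon^2+\left(\frac{4536\,\zeta_3}{78125}-\frac{976633}{46875000}\right)\epsilon^3+O(\epsilon^4).\tag{4}
$$

For $d>5$ the exponents take their mean-field values. At $d=5$ there are logarithmic corrections whose powers differ from those of percolation.

*c. Status of the statements.* Propositions 1–3 are exact and are proved below. The action is derived in a $1/N$ expansion, for circuits with $N$ qudits per site, and is analysed with the perturbative renormalization group (RG). These two steps have the usual standing of field-theoretic calculations and are not rigorous proofs. Applying the result to $N=1$, or continuing it to small $D$, relies on universality.

## III. Stabilizer circuits

### A. Stabilizer groups and replicas

Write a Pauli operator $X^aZ^b$ as $(a,b)\in\mathbb F_q^2$. Up to phases, the stabilizer group of a pure state of $m$ qudits is a Lagrangian subspace $L\subset\mathbb F_q^{2m}$. A mixed state corresponds to a smaller isotropic subspace. Entropies depend only on this subspace, and measurement outcomes affect only the phases. The Born weights therefore sum to one, and it remains to average over the gates and the measurement locations.

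We represent each gate by its Choi state, and each $Z$ measurement by a product of two $Z$ eigenstates. The circuit is then a network of Lagrangian subspaces [17]. An internal wire requires the labels at its two ends to be $(a,b)$ and $(a,-b)$. The output group consists of the labels on the open legs that extend to a solution of all these linear constraints. Tracing out a leg sets its label to zero.

Introduce $n$ replicas and put $s=q^n$. Let $|L\rangle$ be the indicator function of $L^n$. Contracting these tensors counts solutions, so a circuit evaluates to

$$
s^{k}\,|L_{\rm out}\rangle ,\tag{5}
$$

where $k$ is the dimension of the space of solutions that vanish on the open legs.

For $n\ge m$ the vectors $|L\rangle$ are linearly independent, because an $n$-tuple spanning $L$ lies in $L'^{\,n}$ only if $L\subset L'$. For a given number of operations, the average coefficient of $|L\rangle$ in Eq. (5) is thus a polynomial in $s$. Its value at $s=1$ is the probability that the output is $L$. The replica limit is unambiguous.

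### B. Circuit architecture

Place $N$ qudits on each site of a $d$-dimensional hypercubic lattice. Every pair of qudits on neighbouring sites receives a uniformly random two-qudit Clifford gate at rate $1/(2dN)$. Every qudit is measured at rate $p$. For $N=1$ this is a continuous-time version of the randomized circuit of Ref. [6].

The gates absorb single-qudit Cliffords, so we may insert independent random ones on every wire without changing the statistics of the entropies. Let $P$ and $J$ be the averages of the replicated one-qudit and two-qudit Clifford gates. Both are orthogonal projectors. Let $|\theta\rangle=P|L\rangle$ for any one-qudit pure state $L$. There are $q+1$ such subspaces, which gives $\langle\theta|\theta\rangle=(s+q)/(q+1)$.

The averaged evolution over a time $\tau$ is $e^{-\tau\mathsf H}$, with

$$
\mathsf H=\frac1{2dN}\sum_{\rm pairs}(1-J)+p\sum_{\rm qudits}\big(1-|\theta\rangle\langle\theta|\big).\tag{6}
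$$

This operator is Hermitian. Each qudit carries the space $\mathcal H=\operatorname{range}P$.

## IV. Symmetry and order parameter

*a. Orthogonal symmetry.* A replicated wire carries functions of $(a,b)\in\mathbb F_q^n\times\mathbb F_q^n$. Fourier transform in $b$, with dual variable $a'$ and character $e(x)=\exp(2\pi ix/q)$. We obtain functions of $v=(a,a')\in\mathbb F_q^{2n}$, and contraction becomes a sum over $v$.

Let $Q(v)=a\cdot a'$, and let $B(v,v')=Q(v+v')-Q(v)-Q(v')$. Denote by $G=O^+(2n,\mathbb F_q)$ the group that preserves $Q$. The elementary Clifford gates act as follows.

- A phase gate multiplies by $e(Q(v))$, and a controlled-$Z$ gate by $e(B(v_1,v_2))$.
- Rescalings and controlled-$X$ gates recombine the vectors $v_j$ linearly.
- The Hadamard gate is the Fourier transform with kernel $e(\pm B(v,v'))/s$.

The next statement is a form of Howe duality [14]. Its proof is short and includes $q=2$.

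**Proposition 1.** *The replicated pure stabilizer states of $m$ qudits span the $G$-invariant functions of $(v_1,\dots,v_m)$.*

*Proof.* Every Lagrangian has the form $\{(a,Ma+c):a\in C^\perp,\ c\in C\}$, with $C\subset\mathbb F_q^m$ a subspace and $M$ a symmetric matrix. Up to a power of $s^{1/2}$, the transform of $|L\rangle$ is

$$
\mathbf 1\Big[\sum_jc_jv_j=0\ \ \forall c\in C\Big]\;e\Big(\sum_jM_{jj}Q(v_j)+\sum_{j<k}M_{jk}B(v_j,v_k)\Big).\tag{7}
$$

This is invariant. By Witt's theorem, an orbit of $m$-tuples is fixed by its linear relations and by the values of $Q$ and $B$. Fourier inversion in $M$ selects the values, and Möbius inversion in $C$ selects the relations. Hence the functions (7) span the indicators of all orbits. ∎

In particular $G$ commutes with $\mathsf H$.

**Proposition 2.** *For $n\ge3$, $\mathcal H=\mathbb C\theta\oplus V$ with $V$ irreducible and nontrivial. Up to scale, $V^{\otimes2}$ and $V^{\otimes3}$ each contain exactly one invariant tensor. The latter is the projection of the GHZ state.*

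*Proof.* By Proposition 1 and linear independence, the invariants in $\mathcal H^{\otimes m}$ are counted by the local Clifford classes of $m$-qudit stabilizer states. There is one class for $m=1$. There are two for $m=2$, product and Bell. There are five for $m=3$: product, three placements of a Bell pair, and GHZ [18].

The projector $P$ is real in the $v$ basis, so the first two counts give the decomposition of $\mathcal H$ and the bilinear invariant. Four of the five invariants for $m=3$ contain a factor $\theta$, which leaves one in $V^{\otimes3}$. ∎

Both propositions apply to any architecture built from uniformly random Clifford gates and Pauli measurements, including those of Ref. [6].

*b. Explicit form.* Phase gates and rescalings generate the Borel subgroup of $SL_2(\mathbb F_q)$. The functions that it fixes are supported on $Q=0$ and are constant along rays. Functions in $V$ also vanish at $v=0$, since evaluation there is an invariant functional. Hence $V\subset\ell^2(\Omega)$, where $\Omega$ is the set of rays with $Q=0$.

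Put $O(u,u')=1$ if $B(u,u')=0$, and $O(u,u')=0$ otherwise. The standard counts for $\Omega$ are [19]

$$
|\Omega|=\frac{(s-1)(s+q)}{q(q-1)},\qquad n_1=\frac{(s-q)(s+q^2)}{q^2(q-1)},\qquad n_2=\frac{s^2}{q^2}.\tag{8}
$$

Here $n_1$ and $n_2$ count the other rays that are, respectively, orthogonal and non-orthogonal to a given one.

A fraction $1/(q+1)$ of $SL_2(\mathbb F_q)$ lies in the Borel subgroup. The rest lies in the double coset of the Hadamard gate. On normalized indicators of rays, therefore, $P=[\delta+(q/s)(qO-1)]/(q+1)$. Removing $\theta$ subtracts a constant, which is fixed by the vanishing of the row sums. The projector onto $V$ is then

$$
E(u,u')=\frac1{q+1}\left[\delta_{uu'}+\frac{q^2}{s}O(u,u')-\frac{q(s+q^2)}{s(s+q)}\right].\tag{9}
$$

Its trace is

$$
f=\dim V=\frac{(s-1)(s+q^2)}{q(q^2-1)},\tag{10}
$$

which vanishes in the replica limit.

By Eq. (7), the GHZ tensor imposes $v_1=v_2=v_3$. In a real orthonormal basis $\varphi_i$ of $V$ it is

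$$
\Gamma_{ijk}=\frac1{\sqrt{q-1}}\sum_{u\in\Omega}\varphi_i(u)\varphi_j(u)\varphi_k(u),\tag{11}
$$

up to a factor that tends to one at $s=1$. It is symmetric. It is also traceless, because $V$ contains no invariant vector.

## V. Effective action

*a. Gate amplitudes.* By Proposition 2, a matrix element of $J$ with one leg in $V$ and the others in $\theta$ vanishes. With two legs in $V$ it is proportional to $\delta_{ij}$, and with three it is proportional to $\Gamma_{ijk}$.

At $s=1$, contracting a leg with $\theta$ prepares or measures it in a random Pauli basis. The coefficient of $\delta$ is then the probability that the remaining two legs form a Bell pair. The coefficient of $\Gamma$ is the probability that the remaining three form a GHZ state. There are three cases.

- *Two inputs, or two outputs.* Among the $(q+1)(q^2+1)$ two-qudit Lagrangians, $q(q^2-1)$ are Bell states. Call their fraction $b_0$.
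- *One input and one output.* The gate maps the stabilizer of the prepared input to a uniform nonzero vector of $\mathbb F_q^4$. The other input survives if this vector fails to commute with the measured operator, or is a multiple of it. This has probability $b_1=(q^4-q^3+q-1)/(q^4-1)$.
- *Three legs.* The state is GHZ when the same vector has support on both outputs. This has probability $b_2=(q^2-1)^2/(q^4-1)$.

Thus

$$
b_0=\frac{q(q-1)}{q^2+1},\qquad b_1=\frac{q^2-q+1}{q^2+1},\qquad b_2=\frac{q^2-1}{q^2+1}.\tag{12}
$$

The replica limit is taken term by term in perturbation theory, so we may use these values from the start.

*b. Expansion in $1/N$.* The operator (6) is symmetric under permutations of the qudits on a site. In the symmetric sector we use Holstein–Primakoff bosons $c_{\mathbf r i}$, which count the qudits in the state $\varphi_i$. With $\hat n=c^\dagger\!\cdot c$, the sum of $|\varphi_i\rangle\langle\theta|$ over a site is $c_i^\dagger\sqrt{N-\hat n}$. The sum of $J$ over the pairs on a bond $\langle\mathbf r\mathbf r'\rangle$ becomes

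$$
\begin{aligned}
N^2&+N\Big[-\hat n_{\mathbf r}-\hat n_{\mathbf r'}+b_1(c_{\mathbf r}+c_{\mathbf r'})^\dagger\!\cdot(c_{\mathbf r}+c_{\mathbf r'})+b_0(c_{\mathbf r}\!\cdot c_{\mathbf r'}+{\rm h.c.})\Big]\\
&+\sqrt N\,b_2\Gamma_{ijk}\Big[c^\dagger_{\mathbf r i}c^\dagger_{\mathbf r'j}(c_{\mathbf r}+c_{\mathbf r'})_k+{\rm h.c.}\Big]+O(N^0).
\end{aligned}\tag{13}
$$

The measurement term is $p\sum_{\mathbf r}\hat n_{\mathbf r}$.

Write $c=(\phi+i\pi)/\sqrt2$ and $w_{\mathbf k}=1-d^{-1}\sum_\mu\cos k_\mu$. The quadratic part of $\mathsf H$ is

$$
\frac12\sum_{\mathbf k}\Big\{\big[p-p_0+2b_0+(b_1-b_0)w_{\mathbf k}\big]|\pi_{\mathbf k}|^2+\big[p-p_0+(b_0+b_1)w_{\mathbf k}\big]|\phi_{\mathbf k}|^2\Big\},\tag{14}
$$

where $p_0=2b_1+b_0-1$ is positive. Since $b_1>b_0>0$, the only coefficient that vanishes at $p=p_0$ is that of $\phi$ at $\mathbf k=0$.

For slowly varying fields, the cubic part is $-b_2(2N)^{-1/2}\,\Gamma_{ijk}\,\phi_i(\phi_j\phi_k+\pi_j\pi_k)$. Integrating out $\pi$ gives

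$$
\mathcal S=\int d\tau\,d^dr\left[\frac{(\partial_\tau\phi)^2}{4b_0}+\frac{b_0+b_1}{4d}(\nabla\phi)^2+\frac{p-p_0}{2}\phi^2-\frac{b_2}{\sqrt{2N}}\Gamma_{ijk}\phi_i\phi_j\phi_k+\dots\right].\tag{15}
$$

Rescaling $\tau$ and $\phi$ yields Eq. (1), with real, nonzero $g\propto N^{-1/2}$.

*c. Omitted terms.* All corrections respect $G$. In six dimensions $\phi$ has dimension two, and Proposition 2 fixes the invariant operators of dimension at most six. There is no term linear in $\phi$, and $\phi\cdot\partial_\tau\phi$ is a total derivative. Lattice symmetry then leaves only the four terms shown in Eq. (15).

Higher orders in $1/N$ therefore shift their coefficients, and otherwise add irrelevant operators. The cubic coupling is marginal at $D=6$, and the emergent rotation invariance gives $z=1$.

A scale-invariant fixed point can fail to be conformal only if it has a nontrivial virial current, which is an invariant vector operator of dimension $D-1$ [20]. Near six dimensions the only candidate is $\phi\cdot\partial_\mu\phi$, a gradient that is removed by improving the stress tensor. A perturbative fixed point of Eq. (1) is therefore conformal.

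## VI. Critical exponents

*a. Symmetry factors.* Through three loops, the renormalization of Eq. (1) involves five numbers [15,16]. The first is defined by $\Gamma_{ikl}\Gamma_{jkl}=T_2\delta_{ij}$. Contracting copies of $\Gamma$ along the edges of the tetrahedron, $K_{3,3}$, the cube and the Wagner graph gives $fT_2T_3$, $fT_2T_5$, $fT_2T_{71}$ and $fT_2T_{72}$, respectively.

**Proposition 3.** *At $s=1$, for every prime $q$, with $t$ as in Eq. (2),*

$$
\begin{aligned}
T_2&=-\frac{q^2-q+1}{(q+1)^2},\\
k_3\equiv T_3/T_2&=2+\frac1t,\\
k_5\equiv T_5/T_2^2&=5+\frac{7q^3-13q^2+12q-4}{t^2},\\
k_{71}\equiv T_{71}/T_2^3&=11+\frac{19q^6-78q^5+157q^4-184q^3+132q^2-54q+10}{t^3},\\
k_{72}\equiv T_{72}/T_2^3&=12+\frac{25q^6-98q^5+190q^4-215q^3+150q^2-60q+11}{t^3}.
\end{aligned}\tag{16}
$$

The proof is in Appendix A. The constants $(2,5,11,12)$ are the values for the one-state Potts model, that is, for percolation. All four corrections are $O(q^{-3})$. For qubits the ratios are $(7/3,\ 23/3,\ 487/27,\ 599/27)$.

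*b. Renormalization group.* We use the minimal-subtraction functions of Ref. [15], as given in Eqs. (3.1), (3.2) and (3.4) of Ref. [16]. They hold whenever every contraction with two or three free indices is proportional to $\delta$ or $\Gamma$, which Proposition 2 guarantees.

Let $\lambda=-T_2g^2$, with the usual angular factor absorbed. In $D=6-\epsilon$,

$$
\mu\frac{d\lambda}{d\mu}=\lambda\big(-\epsilon+B_1\lambda+B_2\lambda^2+B_3\lambda^3\big),\tag{17}
$$

where

$$
\begin{aligned}
B_1&=\tfrac12(4k_3-1),\qquad B_2=\tfrac1{72}(-11+66k_3-108k_3^2-72k_5),\\
10368\,B_3&=-821+6078k_3-12564k_3^2-11664k_3^3-9288k_5+61344k_3k_5\\
&\quad+20736(k_{71}-k_{72})+\zeta_3\,(2592k_5-51840k_3k_5+62208k_{72}).
\end{aligned}
$$

The exponents are the values at the fixed point of

$$
\eta=-\frac\lambda6+\frac{24k_3-11}{216}\lambda^2+\frac{-821+3222k_3-3060k_3^2-4536k_5+2592\zeta_3k_5}{31104}\lambda^3,\tag{18}
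$$

$$
\frac1\nu=2-\eta-\lambda+\frac{24k_3-1}{24}\lambda^2+\frac{-380+711k_3-1170k_3^2-756k_5+432\zeta_3(k_3-2k_3^2)}{864}\lambda^3.\tag{19}
$$

*c. Fixed point.* Two signs are decisive. Because $T_2<0$ and $g$ is real, the circuit has $\lambda>0$. Because $k_3>1/4$, the coefficient $B_1=1/(2\alpha)$ is positive. For $D\ge6$ a weak coupling therefore flows to zero. For $\epsilon>0$ it flows to the infrared-stable point

$$
\lambda_*=\frac{\epsilon}{B_1}-\frac{B_2}{B_1^3}\epsilon^2+\frac{2B_2^2-B_1B_3}{B_1^5}\epsilon^3+O(\epsilon^4).\tag{20}
$$

In the theory of generic monitored circuits, by contrast, $T_2=1$ and $T_3=4$ [13]. There $\lambda$ is negative and the flow runs away.

Equations (16)–(20) give the three-loop exponents for every prime. For qubits,

$$
B_1=\frac{25}{6},\qquad B_2=-\frac{997}{72},\qquad B_3=\frac{736933}{10368}+\frac{547}{12}\zeta_3,
$$

and substitution yields Eqs. (3) and (4). Table II lists the coefficients. The limit $q\to\infty$ reproduces the known percolation series [15,21].

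| $q$ | $\eta$: $\epsilon$ | $\epsilon^2$ | $\epsilon^3$ | $1/\nu$: $\epsilon$ | $\epsilon^2$ | $\epsilon^3$ |
|---|---|---|---|---|---|---|
| 2 | $-0.04000$ | $-0.01990$ | $0.02858$ | $-0.20000$ | $-0.03952$ | $0.04896$ |
| 3 | $-0.04575$ | $-0.02173$ | $0.03088$ | $-0.22876$ | $-0.03674$ | $0.05051$ |
| $\infty$ | $-0.04762$ | $-0.02224$ | $0.03126$ | $-0.23810$ | $-0.03526$ | $0.04925$ |

*Table II. Coefficients of the $\epsilon$ expansions of $\eta$ and $1/\nu$.*

## VII. Bulk and boundary properties

*a. Ancilla probes.* Following Refs. [3,6], entangle a fresh ancilla with the system, here by a random gate. This inserts an operator with one open leg. Its component in $V$ begins with $b_1c_i+b_0c_i^\dagger$, which is proportional to $\phi_i$ at long distances.

Let $|\mathbb 1\rangle$ denote the replicated maximally mixed state, and put $\chi=E|\mathbb 1\rangle$. Tracing out the system at the final time is a boundary condition that breaks $G$ in the direction $\chi$. The ancilla ends up either pure or maximally mixed. At $s=1$ its averaged state is therefore $(1-S_{\rm anc})|\theta\rangle+S_{\rm anc}|\mathbb 1\rangle$, where $S_{\rm anc}$ is its mean entropy in units of $\log q$. Projecting onto $V$ gives

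$$
\langle\phi\rangle\propto S_{\rm anc}\,\chi.\tag{21}
$$

The ancilla entropy is thus the order parameter, and $\beta=\nu(D-2+\eta)/2$.

With two ancillas, only states in which both are mixed contribute to $V\otimes V$. These are the uncorrelated, classically correlated and Bell states, whose projections are linearly independent. The probabilities of the last two are components of $\langle\phi_i\phi_j\rangle$, and they determine the mutual information. It therefore scales as $I_2\sim r^{-(d-1+\eta)}$, the form used in Ref. [6].

*b. Boundary exponents.* A pure product initial state is the boson vacuum. Its wave function $e^{-\phi^2/2}$ acts as a positive surface mass, so it flows to the Dirichlet, or ordinary, boundary condition.

Tadpoles vanish because $\Gamma$ is traceless. At one loop, the boundary field $\partial_\perp\phi$ is then renormalized only by the self-energy bubble. Hence $\eta_\parallel-2$, like $\eta$, is $T_2g^2$ times a constant that does not depend on $\Gamma$. We fix that constant from the percolation result $\beta_s=3/2-11\epsilon/84$ [22], which gives

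$$
\eta_\parallel=2+5\eta+O(\epsilon^2).\tag{22}
$$

The relations $\eta_\perp=(\eta+\eta_\parallel)/2$ and $\beta_s=\nu(D-2+\eta_\parallel)/2$ complete Table I.

*c. Five spatial dimensions.* At $\epsilon=0$ the coupling at length scale $e^\ell$ decays as $\lambda\simeq2\alpha/\ell$. Integrating the one-loop terms of Eqs. (18) and (19), the mass grows as $\delta p\,e^{2\ell}\ell^{-5\alpha/3}$, where $\delta p=|p-p_c|$. The field acquires a factor $e^{-2\ell}\ell^{\alpha/6}$.

We stop the flow when the mass is of order one. In the ordered phase the rescaled field is then of order $1/g\sim\ell^{1/2}$. This gives

$$
\xi\sim\delta p^{-1/2}|\ln\delta p|^{5\alpha/6},\qquad S_{\rm anc}\sim\delta p\,|\ln\delta p|^{(1-3\alpha)/2},\qquad I_2\sim\frac{(\ln r)^{\alpha/3}}{r^4}.\tag{23}
$$

For qubits the three powers of the logarithm are $1/10$, $8/25$ and $1/25$. For percolation they are $5/42$, $2/7$ and $1/21$ [23]. The distinction from percolation thus appears in an integer dimension, where the RG is asymptotically controlled.

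## VIII. Discussion

These results resolve the dilemma of Ref. [6] near six dimensions. The stabilizer fixed point does differ from percolation, as the relevance of the perturbation suggests. Relevance, however, says nothing about how far the exponents move. Their shift is governed by the corrections in Eq. (16), and at leading order

$$
\frac{\eta}{\eta_{\rm perc}}=\frac{2-1/\nu}{2-1/\nu_{\rm perc}}=\frac{7t}{7t+4}.\tag{24}
$$

This ratio is $0.84$ for qubits, $0.96$ for qutrits and $0.993$ for $q=5$. The fixed point depends on $q$ but not on $N$. This agrees with the symmetry argument of Ref. [7], that only the prime underlying the local dimension matters.

For a rough comparison with simulations, subtract the percolation series from the qubit series:

$$
\begin{aligned}
\nu^{-1}-\nu_{\rm perc}^{-1}&=0.03810\,\epsilon-0.00426\,\epsilon^2-0.00029\,\epsilon^3+\dots,\\
\beta-\beta_{\rm perc}&=-0.01714\,\epsilon+0.00372\,\epsilon^2-0.00070\,\epsilon^3+\dots
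\end{aligned}\tag{25}
$$

Table III adds these differences to the percolation values quoted in Ref. [6].

| Exponent | $D$ | Percolation | Two loops | Three loops | Simulation [6] |
|---|---|---|---|---|---|
| $\nu$ | 4 | 0.686 | 0.659 | 0.660 | 0.68(2) |
| $\nu$ | 3 | 0.877 | 0.823 | 0.828 | 0.87(2) |
| $\nu$ | 2 | 1.333 | 1.20 | 1.23 | 1.265(15) |
| $\beta$ | 4 | 0.658 | 0.639 | 0.633 | 0.60(3) |
| $\beta$ | 3 | 0.429 | 0.411 | 0.392 | 0.44(1) |
| $\beta$ | 2 | 0.139 | 0.13 | 0.09 | 0.129(8) |

*Table III. Direct sums of Eq. (25) for qubits. These extrapolations have no controlled error.*

In $D=4$ the predicted shifts are about one numerical error bar, so the data of Ref. [6] could not have resolved them. In $D=2$, where a shift in $\nu$ has been resolved, the series gives its sign but overestimates its size. In $D=3$ the three-loop values lie below the measured ones, by about two error bars for $\nu$ and five for $\beta$. The estimates of $\nu$ in Ref. [6] themselves range from $0.839(22)$ to $0.887(20)$ across architectures.

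We cannot say whether this tension comes from truncation at $\epsilon=3$, from finite-size effects, or from a change in the fixed point at low $D$. The series are asymptotic, and the small last coefficient for $1/\nu$ results from a cancellation, so it should not be read as a sign of convergence.

## IX. Conclusion

We have derived a continuum theory for the MIPT in stabilizer circuits. Within the perturbative RG, it confirms the upper critical dimension conjectured in Ref. [6] and explains conformal invariance. It also shows that the transition is not percolation at any finite prime $q$, and gives the difference to three loops.

Two numerical tests follow. In $3+1$ dimensions, $\nu$ for qubits should lie about four percent below its percolation value, and the shift should be several times smaller for qutrits. On the analytical side, the momentum integrals are known beyond three loops [16], so the next order requires only the contraction of $\Gamma$ over ten-vertex graphs.

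## Appendix A: Proof of Proposition 3

We take $n\ge4$. Every contraction of $\Gamma$ is a rational function of $s$ that is regular at $s=1$. This follows from Eq. (5) and from $E=P-|\theta\rangle\langle\theta|/\langle\theta|\theta\rangle$. We use the standard method of expressing graphs as traces of a two-particle operator [24].

### 1. Ladder traces

Define $R_{ij,kl}=\Gamma_{ikm}\Gamma_{jlm}$ on $V\otimes V$, and let $S$ be the swap. Then $\operatorname{Tr}R^k$ is a circular ladder with $k$ rungs, and $\operatorname{Tr}SR^k$ is a Möbius ladder. Dividing by $f$ gives:

| $k$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\operatorname{Tr}R^k/f$ | $f$ | $0$ | $T_2^2$ | $T_2T_3^2$ | $T_2T_{71}$ |
| $\operatorname{Tr}SR^k/f$ | $1$ | $T_2$ | $T_2T_3$ | $T_2T_5$ | $T_2T_{72}$ |

It suffices to find the spectrum of $R$.

On equal, orthogonal and non-orthogonal rays, Eq. (9) takes the values

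$$
e_0=\frac{s+q^2}{(q+1)(s+q)},\qquad e_1=\frac{q(q-1)}{(q+1)(s+q)},\qquad e_2=-\frac{q\,e_0}{s}.
$$

Since $(q-1)fT_2=\sum_{u,u'}E(u,u')^3$ and $f=|\Omega|e_0$,

$$
T_2=\frac{e_0^3+n_1e_1^3+n_2e_2^3}{(q-1)e_0}=\frac{(s-q)(s+q^3)}{(q-1)(q+1)^2\,s\,(s+q)}.\tag{A1}
$$

Setting $s=1$ gives the first line of Eq. (16).

### 2. Decomposition of $R$

By Eq. (11), $R$ is multiplication by $E(u,u')/(q-1)$, followed by projection onto $V\otimes V$. Define $\iota:\ell^2(\Omega)\to V\otimes V$ by $\iota h=(E\otimes E)[h(u)\delta_{uu'}]$. Equation (9) gives

$$
(q^2-1)R=\iota\iota^\dagger+\frac{q^2}{s}(E\otimes E)\,O\,(E\otimes E)-\frac{q(s+q^2)}{s(s+q)},\tag{A2}
$$

where $O$ acts by multiplication.

Write $\ell^2(\Omega)=\mathbb C\oplus V\oplus V'$. On $V'$, Eq. (9) shows that the matrix $O(u,u')$ has eigenvalue $-s/q^2$. The operator $\iota^\dagger\iota$ has kernel $E(u,u')^2$. Its eigenvalues on the three summands are $e_0$, $(q-1)T_2$ and

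$$
e_0^2-e_1^2-\frac{s}{q^2}(e_1^2-e_2^2)=\frac{s+q^2}{s(q+1)^2}.\tag{A3}
$$

Thus $\iota$ is injective, and

$$
V\otimes V=\iota\mathbb C\oplus\iota V\oplus\iota V'\oplus W,
$$

with $\iota^\dagger W=0$. The first three summands are symmetric under $S$. On the first two, $R$ equals $T_2$ and $T_3$, by the definitions of these numbers.

Multiplication by $O$ is the average of the gates ${\rm CZ}^j$ over $j\in\mathbb F_q$. Define

$$
K=(P\otimes P)\,\frac1q\sum_j{\rm CZ}^j\,(P\otimes P).
$$

By Proposition 2, $\iota V'\oplus W$ is the sum of all isotypic components of $\mathcal H\otimes\mathcal H$ other than those of $\mathbb C$ and $V$. Hence $K$ preserves it, and there $K$ equals $(E\otimes E)O(E\otimes E)$.

### 3. Spectrum of $K$

The operators $K$ and $S(P\otimes P)$ come from the Hecke algebra of the pair $SL_2\times SL_2\subset Sp_4(\mathbb F_q)$. This algebra acts faithfully on functions on the coset space. Any polynomial identity found there therefore holds in every representation.

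The cosets are the nondegenerate planes $U\subset\mathbb F_q^4$, and $S$ maps $U$ to $U^\perp$. The operator $K$ is a random walk. It stays put with probability $1/q$. Otherwise it jumps uniformly to one of the $(q+1)(q^2-1)$ planes that meet $U$ in a line. If $I$ is the incidence matrix of lines and nondegenerate planes, then

$$
K=\frac{q(q+1)+I^{\mathsf T}I}{q(q+1)^2}.\tag{A4}
$$

Let $A(\ell,\ell')=1$ if the lines $\ell,\ell'$ commute, including $\ell=\ell'$, and $0$ otherwise. Let $\mathbf J$ be the all-ones matrix. Counting gives

$$
II^{\mathsf T}=q^2+\mathbf J-A,\qquad A^2=q^2+(q+1)\mathbf J,\qquad A\,\mathbf 1_U=\mathbf 1+q\,\mathbf 1_{U^\perp}.
$$

On vectors $y$ of zero sum, the second identity gives the eigenvalues $Ay=\pm qy$. The first then gives $II^{\mathsf T}y=(q^2\mp q)y$, and the third shows that $I^{\mathsf T}y$ has swap parity $\pm$. Including the constants and the kernel of $I$, the possible eigenvalues of $K$ are

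$$
\text{symmetric: }\ 1,\ \ \frac{2q}{(q+1)^2},\ \ \frac1{q+1};\qquad\text{antisymmetric: }\ \frac1{q+1},\ \ \frac2{q+1}.\tag{A5}
$$

### 4. The channel $V'$

For $h\in V'$, let $F(v_1,v_2)=h(u)$ when $v_1,v_2$ span the single ray $u$, and let $F=0$ otherwise. Since $Ph=0$, the vector $F_{\rm p}=(P\otimes P)F$ is proportional to $\iota h$.

The function $F$ is fixed by linear recombinations, phase gates and CZ. These generate the stabilizer of a product Lagrangian $L_0$. For a gate $\gamma$, the vector $(P\otimes P)\gamma F$ therefore takes only two values. It is $F_{\rm p}$ if $\gamma L_0$ is a product state, and some vector $F_{\rm B}$ if $\gamma L_0$ is a Bell state.

Next, $JF=0$. Indeed, let $\Psi$ be invariant under all two-qudit gates. Invariance under linear recombinations gives $\langle F,\Psi\rangle\propto\sum_u\overline{h(u)}\,\Psi(u,0)$. This vanishes because $\Psi(\cdot,0)\in\mathcal H$ is orthogonal to $V'$. It follows that

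$$
(1-b_0)F_{\rm p}+b_0F_{\rm B}=0.
$$

A random ${\rm CZ}^j$ entangles a random product state with probability $b_*=q(q-1)/(q+1)^2$. Hence

$$
KF_{\rm p}=(1-b_*)F_{\rm p}+b_*F_{\rm B}=\Big(1-\frac{b_*}{b_0}\Big)F_{\rm p}=\frac{2q}{(q+1)^2}F_{\rm p}.
$$

So the Hermitian operator $K$ preserves $\iota V'$, and therefore also $W$. By Eqs. (A2) and (A3), the eigenvalue of $R$ on $\iota V'$ is

$$
r'=T_2\,\frac{s-q^2}{(q+1)(s-q)}.\tag{A6}
$$

As $s\to1$,

$$
\frac{r'}{T_2}=1+\frac{q^2}{q^2+1}f+O(f^2),\qquad \dim V'=|\Omega|-1-f=-1+\frac{2q}{q^2+1}f+O(f^2).
$$

The singlet and $V'$ thus combine to a finite limit, as they do for logarithmic pairs in percolation [25]:

$$
\frac{T_2^k+r'^k\dim V'}{f}\ \longrightarrow\ T_2^k\,\frac{q(2-kq)}{q^2+1}.\tag{A7}
$$

### 5. Solution of the trace relations

Let $\sigma=-(q-1)(q+1)^2$ and $\kappa=q^2-q+1$. At $s=1$ we have $\sigma T_2=t=(q-1)\kappa$. On $W$, Eq. (A2) gives $\sigma R=q[q^2+1-q(q+1)K]$. The four distinct values in Eq. (A5), in order of appearance, become

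$$
\rho_0=-q(q-1),\qquad\rho_1=\frac{q(q^3-q^2+q+1)}{q+1},\qquad\rho_2=q\kappa,\qquad\rho_3=q(q-1)^2.
$$

Put $t_3=\sigma T_3$, $t_5=\sigma^2T_5$, $t_{71}=\sigma^3T_{71}$ and $t_{72}=\sigma^3T_{72}$. Define

$$
\Theta_k^\pm=\lim_{s\to1}f^{-1}\operatorname{Tr}\big[(1\pm S)(\sigma R)^k\big].
$$

The table of traces gives

$$
\Theta^\pm_0=\pm1,\quad\Theta^\pm_1=\pm t,\quad\Theta_2^\pm=t(t\pm t_3),\quad\Theta_3^\pm=t(t_3^2\pm t_5),\quad\Theta_4^\pm=t(t_{71}\pm t_{72}).\tag{A8}
$$

In each sector, the multiplicities on $W$ divided by $f$ solve a Vandermonde system with distinct nodes. They therefore have finite limits.

In the antisymmetric sector only $\rho_2$ and $\rho_3$ occur. The equations for $k=0,1$ fix their weights:

$$
\Theta_k^-=-\frac{(q-1)\rho_2^k+\kappa\,\rho_3^k}{q^2}.\tag{A9}
$$

The equations for $k=2,3,4$ then give

$$
t_3=2t+1,\qquad t_5=t_3^2+q\big[\kappa^2+(q-1)^5\big],\qquad t_{72}-t_{71}=q^2\big[\kappa^3+(q-1)^7\big].\tag{A10}
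$$

In the symmetric sector, the equations for $k=0,1,2$ fix the weights of $\rho_0,\rho_1,\rho_2$:

$$
\begin{aligned}
\Theta_k^+={}&2t_3^k+\frac{2q(2-kq)}{q^2+1}\,t^k-\frac{2(q^4+1)}{q^3(q^2+1)^2}\,\rho_0^k\\
&-\frac{(q+1)^4\kappa}{q^2(q^2+1)^2}\,\rho_1^k-\frac{(q-2)(q+1)}{q^3}\,\rho_2^k.
\end{aligned}\tag{A11}
$$

At $k=3$ this reproduces the value of $t_5$ in Eq. (A10), which is an independent check. At $k=4$ it gives

$$
t_{71}+t_{72}=23q^9-138q^8+414q^7-761q^6+928q^5-757q^4+406q^3-132q^2+24q-2.\tag{A12}
$$

Equations (A10) and (A12) are equivalent to the last four lines of Eq. (16). ∎

## Appendix B: One-loop factors without replicas

The numbers $T_2$ and $T_3$, which alone establish the difference from percolation, can be checked by counting. At $s=1$, the projector $E$ is a wire carrying a random Clifford gate minus a cut wire. Measuring one leg of a GHZ state in a random basis leaves a Bell pair with probability $x=q/(q+1)$.

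Each GHZ leg has a distinguished Pauli axis. An uncut wire aligns the axes at its two ends with probability $1-x$, and then fuses the two vertices up to a uniform scale factor in $\mathbb F_q^*$. Otherwise it acts as ${\rm CZ}^j$ with uniform $j\ne0$, up to phase gates.

In the bubble and the triangle, the external legs lose their Bell or GHZ entanglement in only two ways:

- Two parallel CZ weights cancel. This has probability $1/(q-1)$.
- The scale factors around a fully aligned loop do not multiply to one. This has probability $(q-2)/(q-1)$.

Each term with one cut wire contributes $-x^2$, and terms with more cuts vanish. Sorting by the number of aligned wires gives

$$
T_2=x^2\,\frac{q-2}{q-1}+2x(1-x)+\frac{(1-x)^2}{q-1}-2x^2,
$$

$$
T_3=x^3+3x^2(1-x)\frac{q-2}{q-1}+3x(1-x)^2+\frac{(1-x)^3}{q-1}-3x^2.
$$

These agree with Eq. (16) for all $q$. For qubits, $T_2=-1/3$ and $T_3=-7/9$.
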